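\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[Borderline boundary regularity: a short proof]{A short proof of borderline boundary regularity for nonuniformly elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 49N60}
\keywords{Lipschitz regularity, Uhlenbeck structure, $(p,q)$-growth, convex domains}

\begin{document}

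\begin{abstract}
We give a short proof of the theorem of De Filippis \& Piccinini on Lipschitz regularity up to the boundary of a convex domain for Uhlenbeck systems with $(p,q)$-growth and right-hand side in $L(n,1)$. It rests on one Caccioppoli inequality, valid for $W^{2,2}$-solutions, whose cut-off term does not contain the second derivative of the integrand. The argument also enlarges the admissible range of exponents to $q<p+2p/\max\{n-2,2\}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about gradient bounds up to the boundary for minimizers of the functional
\begin{equation}\label{fun}
\mathcal{F}(w;\Omega):=\int_{\Omega}\left[F(Dw)-f\cdot w\right]\dx,\qquad w\colon\Omega\to\R^{N},
\end{equation}
whose Euler--Lagrange system is $-\diver\partial F(Du)=f$. The domain $\Omega\subset\R^{n}$, $n\ge3$, is convex, and $F(z)$ depends only on $\snr{z}$, as in Uhlenbeck's work \cite{uh}. For large $\snr{z}$, the eigenvalues of $\partial^{2}F(z)$ are only known to lie between multiples of $\snr{z}^{p-2}$ and $\snr{z}^{q-2}$. These are the $(p,q)$-growth conditions of Marcellini \cite{ma}.

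Already for the Poisson equation, the sharp condition on $f$ for a bounded gradient is $f\in L(n,1)$, see Stein \cite{st} and Cianchi \cite{ci}. For uniformly elliptic Uhlenbeck systems this condition gives interior bounds, by Duzaar \& Mingione \cite{dm}, and global bounds in convex domains, by Cianchi \& Maz'ya \cite{cm}. Interior estimates under $(p,q)$-growth are due to Beck \& Mingione \cite{bm}. In the scalar case Bella \& Sch\"affner \cite{bs1,bs2} extended them to the range
\begin{equation}\label{old}
1<p\le q<p+\min\left\{\frac{2p}{n-1},\frac{4(p-1)}{n-3}\right\}
\end{equation}
by optimizing cut-off functions and using the Sobolev inequality on spheres. At the boundary, Banerjee \& Lewis \cite{bl} treated the $p$-Laplace system with data vanishing on a portion of a convex boundary. B\"ogelein \& Duzaar \& Marcellini \& Scheven \cite{bdms} then covered nondegenerate systems with $q<p+2p/n$ and $f\in L^{d}$, $d>n$. Finally, De Filippis \& Piccinini \cite[Theorem 1.1]{dp} reached $f\in L(n,1)$ and the range \eqref{old}, including degenerate and singular systems. We give a simpler proof of their theorem, in the following stronger form. The assumptions are listed in Section \ref{sa}.

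\begin{theorem}\label{t1}
Let $\Omega\subset\R^{n}$, $n\ge3$, be open, bounded and convex. Assume \eqref{f.0}--\eqref{ff} and
\begin{equation}\label{pq}
1<p\le q<p+\frac{2p}{\max\{n-2,2\}}.
\end{equation}
Let $u\in W^{1,p}(\Omega,\R^{N})$ minimize \eqref{fun} in its own Dirichlet class, and let its trace vanish on $\partial\Omega\cap B_{\rr}(x_{0})$, where $x_{0}\in\partial\Omega$ and $0<\rr\le1$. Then for every $\sigma\in(0,\rr)$ we have $u\in W^{1,\infty}(\Omega\cap B_{\sigma}(x_{0}),\R^{N})$ and
\begin{equation}\label{lip}
\nr{Du}_{L^{\infty}(\Omega\cap B_{\sigma}(x_{0}))}\le\frac{c}{(\rr-\sigma)^{\alpha}}\left[\big(\mathcal{F}(u;\Omega\cap B_{\rr}(x_{0}))+1\big)_{+}^{d_{1}}+[f]_{n,1;\Omega\cap B_{\rr}(x_{0})}^{d_{2}}\right].
\end{equation}
Here $c\equiv c(n,\Omega,\Lambda,p,q)$, and $\alpha,d_{1},d_{2}>0$ depend only on $n,p,q$.
\end{theorem}

The range \eqref{pq} contains \eqref{old}, and is strictly larger when $n\ge4$. Estimate \eqref{lip} implies the one in \cite{dp}, which has the additional term $\nr{u}^{p}_{W^{1,p}}$ next to $\mathcal{F}$. The positive part only serves to give a meaning to the power, since $\mathcal{F}$ may be negative. We do not discuss the higher differentiability results that \cite{dp} derives from this theorem.

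Two things make the proof short. The first is a cancellation. In the usual Caccioppoli inequality for $\snr{Du}$, the cut-off term carries the largest eigenvalue of $\partial^{2}F(Du)$. In Lemma \ref{cac} it carries only $\snr{Du}\snr{\partial F(Du)}$, a quantity that is partly controlled by the energy. With this gain, ordinary cut-off functions and the ordinary Sobolev inequality already give \eqref{pq}, so the analysis on spheres in \cite[Section 3]{dp} is not needed. The second is that Lemma \ref{cac} holds for $W^{2,2}$-solutions. We therefore need no classical approximating solutions, which in \cite[Section 5]{dp} are obtained through a reflection, the $C^{1,\beta}$-theory of Uhlenbeck systems and Schauder estimates. The only regularity theory we use is the difference quotient method for systems with quadratic growth.

Several ingredients are borrowed. The sign of the boundary term comes from the identity in Grisvard's book \cite[Theorem 3.1.1.1]{gr}, as in \cite{cm,bl,bdms,dp}. Approximation of $\Omega$ from outside is used in \cite{bdms,dp}. Lemma \ref{dg} is a variant of the iterations in \cite{bm,bs2,dp}, whose adaptive choice of levels goes back to Kilpel\"ainen \& Mal\'y \cite{km}, and we reabsorb the supremum of the gradient as those three papers do. The two-sided truncation of the coefficient appears in \cite{dftw}. The closest result to Lemma \ref{cac} is due to Ok \cite{ok}, who proves a Caccioppoli inequality for the direction of the gradient in which the second derivative of the integrand does not appear. He applies it in the interior, for $f=0$, to integrands satisfying the $\Delta_{2}$ and $\nabla_{2}$ conditions, which we do not assume.

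\section{Preliminaries}

\subsection{Notation}
We take $x_{0}=0$, write $B_{r}:=B_{r}(0)$, and set $U_{r}:=U\cap B_{r}$ for a domain $U$. Repeated indices $i,j$ are summed from $1$ to $n$. The columns of $z\in\R^{N\times n}$ are $z_{1},\dots,z_{n}\in\R^{N}$, and $\snr{z}$ is the Euclidean norm. The letter $c$ denotes constants depending at most on $n,\Omega,\Lambda,p,q$. We put
$$
2^{*}:=\frac{2n}{n-2},\qquad m:=\min\{p,2\},\qquad m':=\frac{m}{m-1}.
$$
If $f^{*}$ is the nonincreasing rearrangement of $\snr{f}$ on a set $A$, the $L(n,1)$-norm is
$$
[f]_{n,1;A}:=\int_{0}^{\snr{A}}y^{1/n}f^{*}(y)\frac{\dy}{y}=n\int_{0}^{\infty}\snr{A\cap\{\snr{f}>y\}}^{1/n}\dy .
$$
The layer cake formula and Minkowski's inequality give
\begin{equation}\label{mink}
\nr{f}_{L^{\beta}(A)}\le\int_{0}^{\infty}\snr{A\cap\{\snr{f}>y\}}^{1/\beta}\dy\qquad\text{for all }\beta\ge1.
\end{equation}
In particular, $\nr{f}_{L^{n}(A)}\le[f]_{n,1;A}$.

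\subsection{Convex domains}
We call $U$ \emph{admissible} if it is a smooth convex domain with $\Omega\subset U\subset\Omega+B_{4}$. Such domains contain a fixed ball and have bounded diameter, so they satisfy the cone condition with the same cone. Hence, by \cite[Theorem 4.12]{af},
\begin{equation}\label{sob}
\nr{w}_{L^{2^{*}}(U)}\le c(n,\Omega)\nr{w}_{W^{1,2}(U)}\qquad\text{for all }w\in W^{1,2}(U).
\end{equation}
The next lemma is the polarized form of \cite[Theorem 3.1.1.1]{gr} for normal fields.

\begin{lemma}\label{bd}
Let $U$ be admissible, with outer unit normal $\nu$. Suppose that $X,Y\in W^{1,2}(U,\R^{n})$ have traces $X=\xi\nu$ and $Y=\zeta\nu$ on $\partial U$, with $\xi\zeta\ge0$. Then
$$
\int_{U}D_{j}X_{i}\,D_{i}Y_{j}\dx\le\int_{U}\diver X\diver Y\dx.
$$
\end{lemma}

\begin{proof}
Let $\diver_{T}$ be the tangential divergence on $\partial U$. By convexity $\diver_{T}\nu\ge0$, so it suffices to show that
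\begin{equation}\label{gri}
\int_{U}\left(\diver X\diver Y-D_{j}X_{i}\,D_{i}Y_{j}\right)\dx=\int_{\partial U}\xi\zeta\diver_{T}\nu\,{\rm d}\mathcal{H}^{n-1}.
\end{equation}
For smooth fields, the integrand on the left is the divergence of $Y\diver X-Y_{j}D_{j}X$. The normal component of this field is $\zeta\diver_{T}X=\xi\zeta\diver_{T}\nu$, and \eqref{gri} follows. In general, extend $\nu$ smoothly to $\bar{U}$. Since $X-(X\cdot\nu)\nu\in W^{1,2}_{0}(U,\R^{n})$, the field $X$ is a $W^{1,2}$-limit of smooth fields normal to $\partial U$. The same holds for $Y$, and \eqref{gri} passes to the limit.
\end{proof}

\subsection{Structural assumptions}\label{sa}
The hypotheses on $F$ and $f$ are those of \cite{dp}. We assume
\begin{equation}\label{f.0}
F(z)=\tilde{F}(\snr{z}),\qquad\tilde{F}\in C^{1}[0,\infty)\cap C^{2}(0,\infty).
\end{equation}
With $\ell_{\mu}(z):=(\mu^{2}+\snr{z}^{2})^{1/2}$, $\mu\in[0,1]$ and $\Lambda\ge1$, we require that for all $z\ne0$ and all $\xi$
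\begin{equation}\label{f.1}
\begin{cases}
\ \Lambda^{-1}\ell_{\mu}(z)^{p}\le F(z)\le\Lambda\ell_{\mu}(z)^{p}+\Lambda\ell_{\mu}(z)^{q}\\
\ \Lambda^{-1}\ell_{\mu}(z)^{p-2}\snr{\xi}^{2}\le\langle\partial^{2}F(z)\xi,\xi\rangle\\
\ \snr{\partial^{2}F(z)}\le\Lambda\ell_{\mu}(z)^{p-2}+\Lambda\ell_{\mu}(z)^{q-2}.
\end{cases}
\end{equation}
Finally,
\begin{equation}\label{ff}
[f]_{n,1;\Omega}<\infty.
\end{equation}
As usual, minimality of $u$ means that $F(Du)\in L^{1}(\Omega)$ and $\mathcal{F}(u;\Omega)\le\mathcal{F}(u+\varphi;\Omega)$ for all $\varphi\in W^{1,p}_{0}(\Omega,\R^{N})$.

By \eqref{pq} we can fix $s\equiv s(n,p,q)$ with $s>n$, $s\ge4$ and $(q-p)(s-2)<2p$. In the range \eqref{old} one may simply take $s=n+1$. Then
\begin{equation}\label{delta}
\delta:=\min\left\{1,\ q-\frac{(q-p)s}{2}\right\}>0.
\end{equation}

Set $G:=\tilde{F}-\tilde{F}(0)$. The eigenvalues of $\partial^{2}F(z)$ are $G''(y)$ and $G'(y)/y$, where $y=\snr{z}$. By \eqref{f.1} both are positive, $G'(0)=0$, and both lie between $c^{-1}y^{p-2}$ and $cy^{q-2}$ for $y\ge1$. In particular $F$ is strictly convex. For $L\ge1$ we truncate $G$ by setting
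$$
y_{L}:=\min\{\max\{y,1/L\},L\},\qquad a_{L}(y):=\frac{G'(y_{L})}{y_{L}},\qquad\Phi_{L}(y):=\int_{0}^{y}a_{L}(r)r\,{\rm d}r.
$$
Thus $\Phi_{L}''=G''$ on $(1/L,L)$ and $\Phi_{L}''=a_{L}$ elsewhere; at the two junction points we take this as the definition of $\Phi_{L}''$. It follows that
\begin{align}
C^{-1}\le a_{L}(y),\ \Phi_{L}''(y)&\le C&&\text{for }y\ge0,\label{p1}\\
c^{-1}y_{L}^{p-2}\le a_{L}(y),\ \Phi_{L}''(y)&\le c\,y_{L}^{q-2}&&\text{for }y\ge1,\label{p2}\\
\snr{\Phi_{L}(y)-G(y)}&\le G'(1/L)/L\le c/L&&\text{for }0\le y\le L,\label{p3}\\
y^{m}\le c(1+\Phi_{L}(y)),\quad y^{p}&\le c(1+G(y))&&\text{for }y\ge0.\label{p4}
\end{align}
Here and below $C$ may depend on $L$ and $F$, while $c$ never depends on $L$.

\section{A De Giorgi type iteration}

In the following lemma the cut-off term and the forcing term contribute separately to the bound. This is why the second restriction in \eqref{old} does not arise.

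\begin{lemma}\label{dg}
Let $U$ be admissible, $0<r<R\le1$ and $\kappa\ge0$. Let $w\in W^{1,2}(U_{R})$, $g\in L^{s}(U_{R})$ and $h\in L(n,1)(U_{R})$ be nonnegative, with $w\le g$ on $\{w>\kappa\}$. Assume that
\begin{equation}\label{dg.1}
\int_{\{w>k\}}\eta^{2}\snr{Dw}^{2}\dx\le\int_{\{w>k\}}\left(g^{2}\snr{D\eta}^{2}+\eta^{2}h^{2}\right)\dx
\end{equation}
for all $k\ge\kappa$ and $\eta\in C^{1}_{c}(B_{R})$. Then
$$
\nr{w}_{L^{\infty}(U_{r})}\le\kappa+\frac{c}{R-r}\nr{g}_{L^{s}(U_{R})}+c[h]_{n,1;U_{R}}.
$$
\end{lemma}

\begin{proof}
Define $\theta\in(0,1)$ by $\theta^{1/n-1/s}=1/4$, and set
$$
r_{l}:=r+2^{-l}(R-r),\qquad b_{l}:=\snr{B_{1}}\theta^{l},\qquad\omega(y):=\snr{U_{R}\cap\{h>y\}}.
$$
We construct levels $\kappa=k_{0}\le k_{1}\le\dots$ such that $A_{l}:=U_{r_{l}}\cap\{w>k_{l}\}$ satisfies $\snr{A_{l}}\le b_{l}$. This is clear for $l=0$. Given $k_{l}$, choose $\eta\in C^{1}_{c}(B_{r_{l}})$ with $0\le\eta\le1$, $\eta=1$ on $B_{r_{l+1}}$ and $\snr{D\eta}\le2^{l+2}/(R-r)$. Apply \eqref{sob} to $\eta(w-k_{l})_{+}$, and use \eqref{dg.1} and $(w-k_{l})_{+}\le g$. With H\"older's inequality and \eqref{mink} we get
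\begin{align*}
\nr{(w-k_{l})_{+}}_{L^{2^{*}}(U_{r_{l+1}})}&\le\frac{c\,2^{l}}{R-r}\nr{g}_{L^{2}(A_{l})}+c\nr{h}_{L^{2}(A_{l})}\\
&\le\frac{c\,2^{l}b_{l}^{1/2-1/s}}{R-r}\nr{g}_{L^{s}(U_{R})}+c\int_{0}^{\infty}\min\{b_{l},\omega(y)\}^{1/2}\dy=:J_{l}.
\end{align*}
Put $k_{l+1}:=k_{l}+b_{l+1}^{1/n-1/2}J_{l}$. Since $1/2^{*}=1/2-1/n$, Chebyshev's inequality gives $\snr{A_{l+1}}\le b_{l+1}$.

As $b_{l}\to0$, we have $w\le\kappa+\sum_{l}(k_{l+1}-k_{l})$ a.e.\ in $U_{r}$. To bound the sum, note that $\sum_{l}2^{l}b_{l}^{1/n-1/s}\le c$ by the choice of $\theta$. Moreover, since $n>2$, summing two geometric series gives
$$
\sum_{l}b_{l}^{1/n-1/2}\min\{b_{l},\omega\}^{1/2}=\sum_{b_{l}\le\omega}b_{l}^{1/n}+\omega^{1/2}\sum_{b_{l}>\omega}b_{l}^{1/n-1/2}\le c\,\omega^{1/n}
$$
for every $\omega>0$. Integrating in $y$ completes the proof.
\end{proof}

\section{A priori estimates}\label{apr}

In this section we fix $L\ge1$ and write $a:=a_{L}$, $\Phi:=\Phi_{L}$. Let $U$ be admissible, $0<R\le1$ and $f\in L(n,1)(U_{R},\R^{N})$. Let $v\in W^{1,2}(U_{R},\R^{N})$ be a weak solution to
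\begin{equation}\label{sys}
\begin{cases}
\ -\diver\big(a(\snr{Dv})Dv\big)=f&\text{in }U_{R}\\
\ v=0&\text{on }\partial U\cap B_{R}.
\end{cases}
\end{equation}
By \eqref{p1} the map $z\mapsto a(\snr{z})z$ is Lipschitz and strongly monotone. Since $f\in L^{2}$ and $\partial U$ is smooth, Nirenberg's difference quotient method \cite{ni} gives
\begin{equation}\label{w22}
v\in W^{2,2}(U_{r},\R^{N})\qquad\text{for all }r<R.
\end{equation}
We recall the classical argument at a boundary point. After flattening $\partial U$, the system reads $-D_{j}b_{j}(x,Dv)=\tilde{f}\in L^{2}$ in a half ball. The field $b$ is Lipschitz and strongly monotone in $z$, and $\snr{b(x,z)-b(\tilde{x},z)}\le C\snr{x-\tilde{x}}\snr{z}$. Testing with tangential difference quotients shows that locally $D_{i}Dv\in L^{2}$ for $i<n$. Hence $D_{i}[b(x,Dv)]\in L^{2}$ for $i<n$, and the system gives $b_{n}(x,Dv)\in W^{1,2}$. Strong monotonicity of $z_{n}\mapsto b_{n}(x,z)$ then bounds the normal difference quotients of $D_{n}v$ in $L^{2}$.

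\subsection{The Caccioppoli inequality on level sets}
We write
$$
t:=\snr{Dv},\qquad\lambda:=\min\{a(t),\Phi''(t)\}.
$$

\begin{lemma}\label{cac}
For all $k>0$ and $\eta\in C^{1}_{c}(B_{R})$,
\begin{equation}\label{cac.1}
\int_{\{t>k\}}\eta^{2}\lambda\snr{Dt}^{2}\dx\le c(n)\int_{\{t>k\}}\left(t\,\Phi'(t)\snr{D\eta}^{2}+\frac{\eta^{2}\snr{f}^{2}}{\lambda}\right)\dx.
\end{equation}
\end{lemma}

\begin{proof}
The fields
$$
X:=a(t)Dv,\qquad Z:=(1-k/t)_{+}Dv
$$
are Lipschitz functions of $Dv$, so they belong to $W^{1,2}(U_{r})$ for all $r<R$. Both $Z$ and $DZ$ vanish a.e.\ on $\{t\le k\}$. On $\partial U\cap B_{R}$ the rows of $Dv$ are normal, because $v=0$ there, and $X,Z$ are nonnegative multiples of $Dv$. Let $0\le\chi\in C^{\infty}_{c}(B_{R})$ equal $1$ near the support of $\eta$. Apply Lemma \ref{bd} to corresponding rows of $\chi X$ and $\eta^{2}Z$, and add up. Since $\diver X=-f$, this gives
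\begin{equation}\label{cac.2}
\int_{\{t>k\}}\eta^{2}P\dx\le-\int_{\{t>k\}}\left(\eta^{2}f\cdot\diver Z+2\eta\,Q_{i}D_{i}\eta\right)\dx,
\end{equation}
where
$$
P:=D_{j}X_{i}\cdot D_{i}Z_{j},\qquad Q_{i}:=D_{j}X_{i}\cdot Z_{j}-D_{j}X_{j}\cdot Z_{i}.
$$

The following computations hold a.e.\ on $\{t>k\}$, and $a,\Phi',\Phi''$ are evaluated at $t$. The two junction points cause no trouble, since $Dt=0$ a.e.\ on each level set of $t$. Put $e:=Dv/t$. Then $\snr{e}=1$, $e_{i}\cdot D_{j}e_{i}=0$, $X=\Phi'e$ and $Z=(t-k)e$. Moreover,
\begin{align}
D_{j}X_{i}&=\Phi''D_{j}t\,e_{i}+\Phi'D_{j}e_{i}=aD_{i}D_{j}v+(\Phi''-a)D_{j}t\,e_{i},\label{dX}\\
D_{i}Z_{j}&=(1-k/t)D_{i}D_{j}v+(k/t)D_{i}t\,e_{j}.\label{dZ}
\end{align}
The first expression in \eqref{dX} and $D_{i}D_{j}v=D_{j}t\,e_{i}+tD_{j}e_{i}$ give
$$
D_{j}X_{i}\cdot D_{i}D_{j}v=\Phi''\snr{Dt}^{2}+t\,\Phi'\snr{De}^{2}.
$$
The second expression, together with $D_{i}D_{j}v\cdot e_{j}=D_{i}t$ and $\snr{e_{i}D_{i}t}\le\snr{Dt}$, gives
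$$
D_{j}X_{i}\cdot e_{j}\,D_{i}t=a\snr{Dt}^{2}+(\Phi''-a)\snr{e_{i}D_{i}t}^{2}\ge\lambda\snr{Dt}^{2}.
$$
By \eqref{dZ}, $P$ is a convex combination of these two quantities, and so
\begin{equation}\label{P}
P\ge\lambda\snr{Dt}^{2}+(t-k)\Phi'\snr{De}^{2}.
\end{equation}

In $Q_{i}$ the terms with $\Phi''$ add up to $(t-k)\Phi''D_{j}t\,(e_{i}\cdot e_{j}-e_{j}\cdot e_{i})=0$. This is the cancellation mentioned in the Introduction. What remains is
$$
Q_{i}=(t-k)\Phi'\left(D_{j}e_{i}\cdot e_{j}-D_{j}e_{j}\cdot e_{i}\right),\qquad\text{so}\qquad\snr{Q}\le c(n)(t-k)\Phi'\snr{De}.
$$
Also $\snr{\diver Z}\le\snr{Dt}+\sqrt{n}\,(t-k)\snr{De}$. By Young's inequality and \eqref{P}, the integrand on the right of \eqref{cac.2} is bounded in absolute value by
$$
\frac{1}{2}\eta^{2}P+c(n)(t-k)\Phi'\snr{D\eta}^{2}+c(n)\eta^{2}\snr{f}^{2}\left(\frac{1}{\lambda}+\frac{t-k}{\Phi'}\right).
$$
Since $(t-k)/\Phi'\le1/a\le1/\lambda$, absorbing the first term and using \eqref{P} again yields \eqref{cac.1}.
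\end{proof}

\subsection{The $L^{\infty}$-bound}

\begin{proposition}\label{ap}
Let $E:=\int_{U_{R}}\Phi(\snr{Dv})\dx$ and $\alpha:=s/\delta$. For every $r<R$,
$$
\nr{Dv}_{L^{\infty}(U_{r})}\le\frac{c}{(R-r)^{\alpha}}\left(1+E+[f]_{n,1;U_{R}}^{m'}\right)^{1/\delta},
$$
where $c$ does not depend on $L$ or $U$.
\end{proposition}

\begin{proof}
Set $M(r):=\nr{t}_{L^{\infty}(U_{r})}$ and $[f]:=[f]_{n,1;U_{R}}$.

\smallskip
\noindent\emph{Step 1: $M(r)$ is finite.} By \eqref{cac.1} and \eqref{p1}, for all $k>0$,
\begin{equation}\label{un}
\int_{\{t>k\}}\eta^{2}\snr{Dt}^{2}\dx\le C\int_{\{t>k\}}\left(t^{2}\snr{D\eta}^{2}+\eta^{2}\snr{f}^{2}\right)\dx.
\end{equation}
Suppose that $t\in L^{\beta}(U_{r})$ for all $r<R$ and some $\beta>2$. By \eqref{w22} this is true for $\beta=2^{*}$. Let $\gamma:=(\beta-2)(n-2)/n$, multiply \eqref{un} by $\gamma k^{\gamma-1}$ and integrate over $k>0$:
$$
\int_{U_{R}}\eta^{2}t^{\gamma}\snr{Dt}^{2}\dx\le C\int_{U_{R}}\left(t^{\gamma+2}\snr{D\eta}^{2}+\eta^{2}t^{\gamma}\snr{f}^{2}\right)\dx.
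$$
The right-hand side is finite, because $f\in L^{n}$ and both $\gamma+2$ and $\gamma n/(n-2)$ are at most $\beta$. So $\eta t^{1+\gamma/2}\in W^{1,2}(U)$, and \eqref{sob} improves $\beta$ to $\beta+4/(n-2)$. After finitely many steps $t\in L^{s}(U_{r})$ for all $r<R$. Now \eqref{un} and Lemma \ref{dg}, applied on smaller balls with $w=t$, $\kappa=1$, $g=Ct$ and $h=C\snr{f}$, show that $M(r)<\infty$ for all $r<R$.

\smallskip
\noindent\emph{Step 2: the uniform estimate.} Fix $0<\tau_{1}<\tau_{2}<R$. Put $M:=M(\tau_{2})$ and $T:=\min\{M,L\}$, and assume for now that $M\ge4$. By \eqref{p2},
\begin{equation}\label{T}
c^{-1}T^{p-2}\le a,\ \Phi''\le c\,T^{q-2}\qquad\text{on }[M/4,M].
\end{equation}
By convexity $(y/2)\Phi'(y/2)\le\Phi(y)$. Hence, for $y\in[M/2,M]$,
\begin{equation}\label{gl}
\Phi'(y)^{2}=a(y/2)\,\frac{y}{2}\,\Phi'(y/2)+2\int_{y/2}^{y}\Phi''\Phi'\,{\rm d}r\le c\,T^{q-2}\Phi(y).
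\end{equation}
By \eqref{cac.1} and \eqref{T}, the hypotheses of Lemma \ref{dg} hold on $U_{\tau_{2}}$ with $w=t$, $\kappa=M/2$ and
$$
g^{2}:=c\,T^{2-p}\,t\,\Phi'(t)\mathbf{1}_{\{t>M/2\}},\qquad h:=c\,T^{2-p}\snr{f},
$$
for $c$ large enough. From \eqref{T} and \eqref{gl} we get
$$
g^{2}\le c\,T^{q-p}M^{2},\qquad g^{4}\le c\,T^{q-2p+2}M^{2}\Phi(t).
$$
Since $s\ge4$ and $1\le T\le M$, the definition \eqref{delta} of $\delta$ gives
$$
g^{s}=g^{s-4}g^{4}\le c\,M^{s-2}\,T^{2-q+(q-p)s/2}\,\Phi(t)\le c\,M^{s-\delta}\Phi(t).
$$
Also $T^{2-p}\le M^{2-m}$. Lemma \ref{dg} therefore yields
$$
M(\tau_{1})\le\frac{M}{2}+\frac{c\,E^{1/s}}{\tau_{2}-\tau_{1}}M^{1-\delta/s}+c[f]M^{2-m}.
$$
In the last two terms the powers of $M$ are less than $1$. By Young's inequality, and since $[f]^{1/(m-1)}\le1+[f]^{m'}$ and $\delta\le1$,
\begin{equation}\label{it}
M(\tau_{1})\le\frac{3}{4}M(\tau_{2})+\frac{K}{(\tau_{2}-\tau_{1})^{\alpha}},\qquad K:=c\left(1+E+[f]^{m'}\right)^{1/\delta}.
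\end{equation}
This is trivially true when $M<4$ as well.

We conclude in the standard way. Let $R':=(r+R)/2$ and $\vartheta^{\alpha}=7/8$, and iterate \eqref{it} along the radii $R'-\vartheta^{l}(R'-r)$, $l\ge0$:
$$
M(r)\le\left(\frac{3}{4}\right)^{l}M(R')+\frac{cK}{(R-r)^{\alpha}}\sum_{j=0}^{l-1}\left(\frac{6}{7}\right)^{j}.
$$
Since $M(R')<\infty$ by Step 1, letting $l\to\infty$ proves the proposition.
\end{proof}

\section{Approximation scheme}

Let $u,\rr,\sigma$ be as in Theorem \ref{t1}, and let $R:=(\sigma+\rr)/2$. We set $f:=0$ outside $\Omega\cap B_{\rr}$ when it appears in integrals over balls, and we extend $u$ by zero to $B_{\rr}\setminus\Omega$. The trace condition gives $u\in W^{1,p}(B_{\rr},\R^{N})$. Write
$$
[f]:=[f]_{n,1;\Omega\cap B_{\rr}},\qquad I:=\int_{B_{\rr}}G(\snr{Du})\dx.
$$
Suppose that $w\in W^{1,m}(B_{\rr},\R^{N})$ has zero trace or vanishes on a half ball of $B_{\rr}$. Then the H\"older and Sobolev--Poincar\'e inequalities give
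\begin{equation}\label{fw}
\left|\int_{B_{\rr}}f\cdot w\dx\right|\le\nr{f}_{L^{n}(B_{\rr})}\nr{w}_{L^{n/(n-1)}(B_{\rr})}\le c[f]\,\nr{Dw}_{L^{m}(B_{\rr})}.
\end{equation}
This applies to $u$, because $\Omega$ is convex and $0\in\partial\Omega$. By \eqref{p4} and Young's inequality, $I\le\mathcal{F}(u;\Omega\cap B_{\rr})+\frac12(1+I)+c[f]^{m'}$. Hence
\begin{equation}\label{I}
1+I\le2\big(\mathcal{F}(u;\Omega\cap B_{\rr})+1\big)+c[f]^{m'}.
\end{equation}

\subsection{Approximating domains and Dirichlet problems}
Let $0<\eps<\rr-R$, and let $\phi_{\eps}\ge0$ be a standard mollifier supported in $B_{\eps}$. The function $\psi_{\eps}:=\dist(\cdot,\Omega)*\phi_{\eps}$ is smooth and convex, and differs from $\dist(\cdot,\Omega)$ by at most $\eps$. Its gradient vanishes only at minimum points, so $3\eps$ is a regular value. Thus $\Omega_{\eps}:=\{\psi_{\eps}<3\eps\}$ is admissible, and
$$
\Omega+B_{2\eps}\subset\Omega_{\eps}\subset\Omega+B_{4\eps}.
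$$
The map $u_{\eps}:=u*\phi_{\eps}$ is smooth on $\bar{B}_{R}$ and vanishes near $\bar{B}_{R}\setminus\Omega_{\eps}$. Choose
$$
L\equiv L(\eps):=\max\left\{1/\eps,\ \nr{Du_{\eps}}_{L^{\infty}(B_{R})}\right\}.
$$
By \eqref{p1}, the functional
$$
w\mapsto\int_{\Omega_{\eps}\cap B_{R}}\left[\Phi_{L}(\snr{Dw})-f\cdot w\right]\dx
$$
has a minimizer $v_{\eps}=u_{\eps}+\varphi_{\eps}$ with $\varphi_{\eps}\in W^{1,2}_{0}(\Omega_{\eps}\cap B_{R},\R^{N})$. It solves \eqref{sys} with $U=\Omega_{\eps}$. We extend $\varphi_{\eps}$ by zero, so that $v_{\eps}=0$ in $B_{R}\setminus\Omega_{\eps}$. Comparing $v_{\eps}$ with $u_{\eps}$, and then using \eqref{p3} and Jensen's inequality, we obtain
\begin{equation}\label{en}
E_{\eps}:=\int_{B_{R}}\Phi_{L}(\snr{Dv_{\eps}})\dx\le\int_{B_{R+\eps}}G(\snr{Du})\dx+c\,\eps+\int_{B_{R}}f\cdot\varphi_{\eps}\dx.
\end{equation}
By \eqref{p4} we have $\nr{D\varphi_{\eps}}_{L^{m}(B_{R})}^{m}\le c(1+I+E_{\eps})$. So \eqref{en}, \eqref{fw} and Young's inequality give
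\begin{equation}\label{en2}
E_{\eps}+\nr{D\varphi_{\eps}}_{L^{m}(B_{R})}^{m}\le c\left(1+I+[f]^{m'}\right).
\end{equation}
Proposition \ref{ap} now shows that, for all $r<R$,
\begin{equation}\label{ul}
\nr{Dv_{\eps}}_{L^{\infty}(B_{r})}\le\frac{c}{(R-r)^{\alpha}}\left(1+I+[f]^{m'}\right)^{1/\delta}.
\end{equation}

\subsection{Convergence and proof of Theorem \ref{t1}}
By \eqref{en2}, along a sequence $\eps\to0$ we have $\varphi_{\eps}\rightharpoonup\varphi$ in $W^{1,m}_{0}(B_{R},\R^{N})$, and $\varphi=0$ a.e.\ outside $\Omega$. Hence $v_{\eps}\rightharpoonup v:=u+\varphi$ in $W^{1,m}(B_{R},\R^{N})$, and $v$ also satisfies \eqref{ul}.

Fix $r<R$. By \eqref{ul} and \eqref{p3}, $\Phi_{L}(\snr{Dv_{\eps}})-G(\snr{Dv_{\eps}})\to0$ uniformly on $B_{r}$. Weak lower semicontinuity, \eqref{en} and \eqref{fw} then give
$$
\int_{B_{r}}G(\snr{Dv})\dx\le\liminf_{\eps\to0}E_{\eps}\le\int_{B_{R}}G(\snr{Du})\dx+\int_{B_{R}}f\cdot\varphi\dx.
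$$
Let $r\to R$. By \eqref{p4} we get $D\varphi\in L^{p}$. Since $\varphi$ vanishes outside the convex set $\Omega\cap B_{R}$, it belongs to $W^{1,p}_{0}(\Omega,\R^{N})$, and the inequality becomes
$$
\mathcal{F}(u+\varphi;\Omega)\le\mathcal{F}(u;\Omega).
$$
As $u$ is a minimizer and $F$ is strictly convex, $\varphi=0$. Therefore $u=v$ satisfies \eqref{ul}. Taking $r=\sigma$ and using \eqref{I}, we obtain \eqref{lip} with $\alpha=s/\delta$, $d_{1}=1/\delta$ and $d_{2}=m'/\delta$. \qed

\end{document}
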